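\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjSR}{Conjecture SR$_n$}
\newtheorem*{conjLCM}{Conjecture LCM$_{n+1}$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\red}{\mathrm{red}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathcal O}
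\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ol}{\overline}

\title[Stable Reduction in Every Characteristic]{Stable Reduction via the Log Canonical Model in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the existence of log canonical models over discrete valuation rings implies stable reduction for geometrically log canonical pairs with ample log canonical divisor, in every dimension and every residue characteristic. This removes from a theorem of Chung both the lower bound on the characteristic and the conjectural lower bound on volumes. Resolution of singularities is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

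Stable reduction asks whether a canonically polarized variety over a discretely valued field acquires, after a finite extension, a model with reduced and mildly singular central fibre. In residue characteristic zero it is enough to extract a root of a uniformizer. In residue characteristic $p$ the extension may have to be wild, and no recipe for it is known. In this note we show that the wild case needs no conjectural input beyond the existence of log canonical models.

Let $R$ be an excellent discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$. For a finite extension $L/K$, let $R_L$ be the integral closure of $R$ in $L$. Let $X$ be a projective, geometrically normal and geometrically connected variety of dimension $n$ over $K$, and let $(X,\Delta)$ be a log canonical pair with $K_X+\Delta$ ample. Chung \cite{Chu24} formulated the following two statements about all such data.

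\begin{conjSR}
For some finite extension $L/K$, the pair $(X_L,\Delta_L)$ is the generic fibre of a stable log model over $R_L$.
\end{conjSR}

\begin{conjLCM}
The pair $(X,\Delta)$ is the generic fibre of a log canonical model $(\cX,\Delta+(\cX_k)_\red)$ over $R$.
\end{conjLCM}

The main theorem of \cite{Chu24} derives SR$_n$ from LCM$_{n+1}$ under two further assumptions. The first is Conjecture V$_n$, which predicts a positive lower bound for the volumes of $n$-dimensional stable pairs with coefficients in a DCC set. The second is that the characteristic of $k$ exceeds the volume of $K_X+\Delta$ divided by this bound. Our main theorem removes both.

\begin{theorem}\label{main}
Assume Conjecture LCM$_{n+1}$. Let $k$ have any characteristic $p>0$, and suppose that $(X,\Delta)$ is geometrically log canonical. Then $(X_L,\Delta_L)$ has a stable log model over $R_L$ for some finite extension $L/K$. Moreover, $L$ can be chosen so that this model remains a stable log model after every further finite extension, separable or not.
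\end{theorem}

Geometric log canonicity is automatic when $K$ has characteristic zero, and residue characteristic zero is covered by the tame argument of \cite[Theorem 3.1]{Chu24}. Hence:

\begin{corollary}
Assume Conjecture LCM$_{n+1}$. Then Conjecture SR$_n$ holds whenever $K$ has characteristic zero. It also holds, in any characteristic, whenever $X$ is smooth and $\Delta$ has geometrically simple normal crossing support.
\end{corollary}

In equal characteristic $p$ the geometric hypothesis cannot be dropped: without it, SR$_1$ is false (Example \ref{example}). Chung's theorem does not need this hypothesis in the range of characteristics that it covers.

Theorem \ref{main} follows from a finiteness statement about the weights of pluricanonical forms, which are recalled in Definition \ref{weight}. It uses only the following special case of LCM$_{n+1}$.

\begin{enumerate}
\item[(H)] Log canonical models exist over complete discrete valuation rings with residue field $k$ when $X$ is smooth of dimension $n$ and $\Delta$ is reduced with geometrically simple normal crossings.
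\end{enumerate}

\begin{theorem}\label{finite}
Assume \emph{(H)}. Let $R$ be complete, of residue characteristic $p>0$, and let $(X,\Delta)$ be geometrically log canonical. There are a finite extension $L_0/K$ and finitely many divisorial valuations $x_1,\dots,x_q$ of multiplicity one on $L_0(X)$ such that
\[
\wt_y(s)\ \ge\ \min_a\,\wt_{x_a}(s)
\]
for every finite extension $L/L_0$, every divisorial valuation $y$ on $L(X)$, and every section $s\in H^0(X_L,m(K_{X_L}+\Delta_L))$.
\end{theorem}

\begin{remark}
Our results are conditional: we do not prove LCM$_{n+1}$. Any proof of stable reduction must construct some log canonical models, since a stable log model is one. We do not claim that the central fibre is $S_2$, which can fail \cite{Kol23}, and we give no bound for $[L:K]$.
\end{remark}

\emph{Previous results.} Stable reduction is due to Deligne--Mumford \cite{DM69} for curves, and to Hacon--Xu \cite{HX13} and Birkar \cite{Bir12} in characteristic zero. For surfaces in characteristic large compared with the volume, see \cite{HK16}, \cite[Theorem 10.6]{BMP23} and \cite{Chu24}. The properness theorem of \cite{ABP24} takes locally stable reduction as a hypothesis. Whether local stability survives wild base change is an open question, studied by Benozzo--Posva \cite{BP26}. The last assertion of Theorem \ref{main} gives this permanence over a sufficiently large extension.

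We now outline the proof. Weights can only decrease under base change, and we must show that they stop decreasing. We first prove that the least weight of a form can be computed on a bounded family of valuations. This family is parametrized by a scheme of finite type over $K$. The field $L_0$ and the valuations $x_a$ come from applying the reduced fibre theorem to this \emph{parameter space}.

To get boundedness, we pass to a nearby smooth complete intersection and follow a flag of strata in its log canonical model. If functions of bounded degree did not suffice, a count of sections would produce a stratum that is birationally bounded but has an arbitrarily small log canonical divisor. Such strata are excluded by the boundedness statement in lower dimension. This induction replaces Conjecture V$_n$.

Several ideas are borrowed. Passing to the log canonical model before changing the base is Chung's strategy. Weights were introduced by Musta\c t\u a--Nicaise \cite{MN15}, and their wild behaviour was analysed by Temkin \cite{Tem16}. Counting sections along a flag is the method of Okounkov bodies \cite{LM09}. Proposition \ref{gap} is modelled on the arguments of Alexeev \cite{Ale94} and Hacon--M\textsuperscript{c}Kernan--Xu \cite{HMX13} for birationally bounded pairs. The stability theorem for valued fields was used for stable reduction of curves in \cite{Tem10}.

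\emph{Structure of the note.} Section 2 sets up the language and Section 3 contains the proofs. Auxiliary lemmas are in the Appendix.

\section{Terminology}

We follow \cite{Kol13} and \cite{Chu24}. We fix $n$ and an algebraically closed field $k$ of characteristic $p>0$; constants may depend on both. Boundaries are $\Q$-divisors. The \emph{standard coefficients} are $1$ and the numbers $1-\frac1m$. A pair over $K$ is \emph{geometrically log canonical} if it is log canonical (lc) over $\ol K$, or equivalently after every extension of $K$.

The letter $L$ denotes a discretely valued field with valuation $v$, excellent valuation ring $O_L$, uniformizer $\pi_L$ and residue field $k$. Valuations are not renormalized in extensions. For a normal projective flat model $\cX$ of $(X,\Delta)$ over $O_L$, we write $\Delta$ also for its closure and put
\[
\cH=K_{\cX/O_L}+\Delta+(\cX_k)_\red-\cX_k .
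\]
The model is a \emph{log canonical model} if $(\cX,\Delta+(\cX_k)_\red)$ is lc and $\cH$ is ample. It is a \emph{stable log model} if moreover $\cX_k$ is reduced. The other conditions in \cite[Definition 2.1]{Chu24} then follow from Zariski's connectedness theorem and Lemma \ref{adj}(1). Over $R_L$ we impose these conditions at each maximal ideal.

Functions are \emph{residually independent} for a valuation if they have value zero and their residues are algebraically independent over $k$. The residue of $f$ is written $\tilde f$.

\begin{definition}\label{weight}
Let $X$ be geometrically integral of dimension $r$ over $L$. A valuation $x$ on $L(X)$ extending $v$ is \emph{divisorial} if its residue field has transcendence degree $r$ over $k$. Equivalently, it is a multiple of $\ord_F$ for a component $F$ of the central fibre of a normal model. Its \emph{multiplicity} is $\ord_F(\pi_L)$. Let $z$ be a uniformizer of its valuation ring $\oo_x$, and let $\eta$ generate $\omega_{\oo_x/O_L}$. The \emph{weight} of a rational $m$-canonical form $s$ on $X$ is
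\[
\wt_x(s)=x\bigl(s/(\pi_L\eta/z)^m\bigr).
\]
\end{definition}

Thus $\wt_x(s)$ is the normalized order of $s$ along $F$ as a section of $m\cH$. Suppose that $m\cH$ is Cartier on a model $\cX$, with generator $\tau$ at the centre of $x$. Then
\begin{equation}\label{wtformula}
\wt_x(s)=x(s/\tau)+\wt_x(\tau),
\end{equation}
and $\wt_x(\tau)$ is a positive multiple of the log discrepancy of $x$ for $(\cX,\Delta+(\cX_k)_\red)$.

Weights do not change under \'etale extension of $\oo_x$. They also do not change on completing $L$. Indeed, $L(X)$ is dense in $\widehat L(X)$ for every divisorial valuation, so the divisorial valuations of the two fields correspond, with the same multiplicities and residue fields.

Let $\sigma$ be an $m$-canonical form on an $r$-dimensional variety over an algebraically closed field, and let $E$ be a divisor over the variety. We put $A_\sigma(E)=1+\frac1m\ord_E\sigma$. If $f_1$ is a uniformizer along $E$ and $f_2,\dots,f_r$ lift a separating transcendence basis of the residue field, then
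\begin{equation}\label{dlog}
\sigma=g\,(d\log f_1\wedge\dots\wedge d\log f_r)^m,\qquad \ord_Eg=mA_\sigma(E).
\end{equation}
Sections of $m(K_W+B)$ on an lc pair $(W,B)$ satisfy $A_\sigma\ge0$.

\begin{definition}
A \emph{framed variety} of dimension $r$ and size at most $d$ is a geometrically integral closed subscheme $U\subset\mathbb G_m^N$, with $N\le d$, defined by $N-r$ polynomials $P_i(z_1,\dots,z_N)$ of degree at most $d$ such that $\det(\partial P_i/\partial z_{r+l})$ is a unit on $U$. If $U$ is defined over $k$ and $E$ is a divisor over $U$, possibly at infinity, we put $|E|=\max_i|\ord_Ez_i|$.
\end{definition}

A framed variety is smooth, and $dz_1\wedge\dots\wedge dz_r$ vanishes nowhere on it. Every geometrically integral variety has arbitrarily small framed open subsets. As coordinates one takes a separating transcendence basis, a primitive element, and an equation of the locus to be removed.

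\section{Proofs}

We assume (H) throughout. By Lemma \ref{lowdim} it then holds in all dimensions at most $n$. Until the proof of Theorem \ref{main}, all discretely valued fields are complete.

\medskip
\emph{Test pairs.} A \emph{test pair of size at most $d$} is a smooth, projective, geometrically connected $X$ over $L$, of dimension $n'\le n$, together with:
\begin{itemize}
\item a reduced divisor $D$ with geometrically simple normal crossings;
\item a very ample effective divisor $M$ supported in $D$, with $M^{n'}\le d$;
\item an $n'$-form $\omega$ with $\dv\omega+D=cM$, where $1\le c\le d$.
\end{itemize}
The \emph{degree} of $f\in L(X)$ is the least $\delta\ge1$ such that $f$ is a quotient of two sections of $\delta M$. For algebraically independent $g_1,\dots,g_{n'}$, B\'ezout's theorem gives
\begin{equation}\label{bezout}
[L(X):L(g_1,\dots,g_{n'})]\le d\prod_i\deg g_i .
\end{equation}

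A \emph{list} $T$ is a finite sequence of pairs $a_i,b_i\in H^0(X,\delta_iM)$, each pair general with respect to $D$ and the earlier pairs. Put $t_i=a_i/b_i$ and $|T|=1+\sum\delta_i$. Let $\beta\colon X_T\to X$ be the graph of $(t_i)_i$, that is, the blow-up of the loci $\{a_i=b_i=0\}$. Let $D_T$ be the reduced preimage of $D\cup\bigcup_i\{a_ib_i(a_i-b_i)=0\}$. By Bertini's theorem $(X_T,D_T)$ has geometrically simple normal crossings, and
\[
K_{X_T}+D_T\sim\beta^*\Bigl(K_X+D+2\sum\delta_iM\Bigr)+\sum t_i^*\oo(1)
\]
is ample. Let $\cX_T$ be its log canonical model, with reduced boundary $\cD_T$ and ample divisor $\cH_T$.

The divisors of $t_i$, $t_i-1$ and $\omega$ on $\cX_T$ are supported in $\cD_T$. A quotient of two sections of $m(K_{X_T}+D_T)$ has degree at most $m(d+3)|T|$. General pairs are dense for the topology of $L$. So, given a divisorial valuation $x$ and a function $f$, we can add to $T$ a function $t$ with $\delta=\deg f$ and $x(t/f-1)>0$. We call this \emph{appending} $f$, and we then write $f$ for $t$.

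A \emph{flag} on $\cX_T$ is a sequence of pairs $(W_0,B_0),\dots,(W_j,B_j)$. Here $W_0$ is the normalization of a component of the central fibre, $W_i$ is the normalization of a component of $\lfloor B_{i-1}\rfloor$, and $K_{W_i}+B_i$ is the restriction of $\cH_T$. By Lemma \ref{adj} these pairs are lc with standard coefficients. The \emph{dimension} of the flag is $r=\dim W_j=n'-j$.

A flag defines a composite valuation $w$ of rank $j+1$ on $L(X)$, with residue field $k(W_j)$, and we identify the two. Let $\Lambda_w$ be the value group of $w$ modulo $w(L^*)$. It is finitely generated of rank $j$.

\begin{lemma}\label{persist}
Let $T'$ extend $T$. Every section of $m\cH_T$ is a section of $m\cH_{T'}$, and every flag on $\cX_T$ is also a flag on $\cX_{T'}$. A section restricts to the same pluricanonical forms along the two flags.
\end{lemma}

\begin{proof}
A section of $m\cH_T$ is regular on $X_T\setminus D_T$, has at most logarithmic poles along all divisors over $X$, and has nonnegative weights. Hence it is a section of $m\cH_{T'}$.

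Take $m$ with $m\cH_T$ very ample and $m\cH_{T'}$ Cartier, and a section $s_0$ of $m\cH_T$ not vanishing on $W_j$. Its weight along $W_0$ is zero. By \eqref{wtformula}, $s_0$ generates $m\cH_{T'}$ at the centre of $W_0$ on $\cX_{T'}$, and this divisor has log discrepancy zero. All the quotients $s/s_0$ are therefore regular at the centre. Their residues generate $k(W_0)$, so the centre is a divisor.

Restriction is given by the Poincar\'e residue at the generic point, so it agrees on the two models. Now repeat the argument with the restricted sections, for $W_1,\dots,W_j$ in turn.
\end{proof}

We prove the next three propositions together, by induction on $r$. A subscript $r$ denotes the statement in dimension $r$.

\begin{proposition}\label{flags}
For every $d$ there is $C$ with the following property. Let $T$ be a list on a test pair of size at most $d$. Let $w$ be a flag of dimension $r$ on $\cX_T$ such that the values of the functions of degree at most $|T|$ span $\Lambda_w\otimes\Q$. Then $w$ has $r$ residually independent functions of degree at most $C|T|$.
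\end{proposition}

\begin{proposition}\label{vals}
For every $d$ there is $C$ with the following property. Let $U$ be a framed variety over $L$ of dimension $r$ and size at most $d$. Fix elements $\lambda_i\ne\mu_i$ of $L^*$ for $1\le i\le N$, and an index $i_0$. Let $\Omega$ be the set of divisorial valuations $x$ on $L(U)$ such that
\[
v(\lambda_i)\le x(z_i)\le v(\mu_i)\quad\text{for all }i,
\]
and $z_{i_0}/\lambda_{i_0}$ has value zero and transcendental residue. Then for every $y\in\Omega$ and every regular pluricanonical form $s\ne0$ on $U$, there is $x\in\Omega$ such that:
\begin{enumerate}
\item $\wt_x(s)\le\wt_y(s)$;
\item $x$ has multiplicity at most $C$;
\item $x$ has $r$ residually independent functions that are quotients of polynomials of degree at most $C$ in $z_1,\dots,z_r$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{gap}
For every $d$ there is $\varepsilon>0$ such that the following data do not exist.
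\begin{enumerate}
\item A finite surjection $\psi\colon Z_0\to(\PP^1_k)^r$ from a normal variety, and a divisor $\Xi\ge0$ on $Z_0$ with standard coefficients, such that $h=\psi^*\oo(1,\dots,1)$ satisfies $h^r\le d$ and $(K_{Z_0}+\Xi)\cdot h^{r-1}\le d$.
\item A projective lc pair $(W,B)$ birational to $Z_0$, with standard coefficients and $K_W+B$ ample.
\item A base point free subspace $V\subset H^0(W,m(K_W+B))$ such that, for every nonzero $\sigma\in V$, the part of $\dv_{Z_0}\sigma$ outside $\Supp\Xi$ is effective of $h$-degree at most $\varepsilon m$.
\end{enumerate}
\end{proposition}

Proposition \ref{flags}$_0$ is trivial. For $1\le r\le n$ we show
\[
\ref{flags}_{r-1}\Longrightarrow\ref{vals}_r\Longrightarrow\ref{gap}_r,
\qquad
\ref{flags}_{r-1}\text{ and }\ref{gap}_r\Longrightarrow\ref{flags}_r .
\]

\begin{proof}[Proof that \ref{flags}$_{r-1}$ implies \ref{vals}$_r$]
\emph{Step 1: perturbation.} Write $s=g\omega_0^m$, where $\omega_0=dz_1\wedge\dots\wedge dz_r$ and $g$ is a Laurent polynomial. Fix a number $c_0>\wt_y(s)-m\sum_{i\le r}v(\lambda_i)$. Choose general polynomials $P_i'$, of degree at most $d$ in each variable, very close to the equations $P_i$ of $U$. They define a smooth, geometrically connected complete intersection $X'\subset(\PP^1)^N$. Put
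\[
D'=\sum_iz_i^*(0+\infty+\lambda_i+\mu_i),\qquad M=\sum_iz_i^*\infty .
\]
Then $K_{X'}+D'\sim((N-r)d+2)M$, and $(X',D')$ is a test pair of bounded size. Let $U'=X'\cap\mathbb G_m^N$.

The Jacobian determinant is a unit on $U$. Its valuation is therefore bounded on the points of $U$ in the box $v(\lambda_i)\le v(z_i)\le v(\mu_i)$, and the same holds on $U'$ when the $P'_i$ are close enough. So Newton's lemma applies uniformly. Over any henselian real valued extension of $L$, it gives a bijection $z\leftrightarrow z'$ between the points of $U$ and of $U'$ in the box. Corresponding points have the same first $r$ coordinates, and we may arrange that
\[
v(z_i'/z_i-1)>0,\qquad v(g(z')-g(z))>c_0 .
\]

Apply this to generic points, over the henselizations of the two function fields. We get a bijection $x\leftrightarrow x'$ between $\Omega$ and the analogous set $\Omega'$ for $U'$. Corresponding valuations have the same henselization over $L(z_1,\dots,z_r)$. In particular they have the same multiplicity, and $\wt_x(\omega_0)=\wt_{x'}(\omega_0)$. By Lemma \ref{pull}(2), this weight is at least $\sum_{i\le r}v(\lambda_i)$.

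Let $s'=g\omega_0^m$ on $U'$. By the choice of $c_0$, we have $\wt_x(s)=\wt_{x'}(s')$ whenever either side is at most $\wt_y(s)$.

\emph{Step 2: choice of $x$.} Let $\cX$ be the log canonical model of $(X',D')$. By Lemma \ref{three} there is a small modification $\cX'\to\cX$ on which all the functions $z_i/\lambda_i$ and $z_i/\mu_i$ are morphisms to $\PP^1_{O_L}$. Let $\xi\in\cX'$ be the centre of $y'$. The functions $z_i/\lambda_i$ and $\mu_i/z_i$ are regular at $\xi$, and $z_{i_0}/\lambda_{i_0}$ maps $\xi$ to the generic point of $\PP^1_k$. Hence every vertical prime divisor through $\xi$ belongs to $\Omega'$, and every horizontal one meets $U'$.

Let $x'$ minimize the weight of $s'$ among the vertical prime divisors through $\xi$. After taking a power of $s'$ and scaling, we may assume that this minimum is zero and that $m\cH$ is Cartier. Then $s'$ is a section of $m\cH$ at $\xi$. Since $\cX'$ is lc, \eqref{wtformula} gives $\wt_{y'}(s')\ge0=\wt_{x'}(s')$. This proves (1).

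\emph{Step 3: boundedness.} The modification is small, so $x'$ is a component $W_0$ of the central fibre of $\cX$. The residue of $f_1=z_{i_0}/\lambda_{i_0}$ is not constant. By Lemma \ref{adj}(3), it has a zero $W_1$ in $\lfloor B_0\rfloor$. Apply Proposition \ref{flags}$_{r-1}$ to this flag and the empty list. It gives $f_2,\dots,f_r$ of bounded degree such that $f_1,\dots,f_r$ are residually independent for $x'$. The multiplicity of $x'$ is at most $[L(X'):L(f_1,\dots,f_r)]$, which is bounded by \eqref{bezout}. This proves (2).

Again by \eqref{bezout}, each $f_l$ satisfies a nontrivial equation $\sum_ac_af_l^a=0$ with $c_a\in L[z_1,\dots,z_r]$ of bounded degree. Divide it by a coefficient $c_{a_0}$ of least value and reduce. This shows that $\tilde f_l$ is algebraic over the residues of the quotients $c_a/c_{a_0}$. So $r$ of these quotients, over all $l$, are residually independent. Since $x$ and $x'$ agree on $L(z_1,\dots,z_r)$, this proves (3).
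\end{proof}

\begin{corollary}\label{test}
Assume Proposition \ref{vals}$_r$. For every $d$ there is $C$ with the following property. Let $U$ be a framed variety over $k$ of dimension $r$ and size at most $d$, and let $\sigma\ne0$ be a regular pluricanonical form on $U$. For every divisor $E_0$ with $|E_0|>0$ there is a divisor $E$ with
\[
0<|E|\le C\qquad\text{and}\qquad A_\sigma(E)/|E|\le A_\sigma(E_0)/|E_0| .
\]
\end{corollary}

\begin{proof}
Take $L=k((\pi))$ with $v(\pi)=1$, and choose $i_0$ with $\ord_{E_0}z_{i_0}=\pm|E_0|$. Let $\lambda_{i_0}=\pi^{\pm1}$ accordingly, and let $\mu_{i_0}$ have the same value. For the other indices let $\lambda_i=\pi^{-1}$ and $\mu_i=\pi$.

Let $y$ be the monomial valuation along $E_0$ and $\{\pi=0\}$ that restricts to $\ord_{E_0}/|E_0|$ on $k(U)$. Then $y\in\Omega$. It is an lc place of this normal crossing pair, so \eqref{dlog} gives $\wt_y(\sigma)=mA_\sigma(E_0)/|E_0|$.

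Let $x$ be given by Proposition \ref{vals}. Its restriction to $k(U)$ is nontrivial. By Abhyankar's inequality, applied inside $k(\pi)(U)$, the restriction is $c\ord_E$ for a divisor $E$. We have $c|E|=1$ because $x\in\Omega$. We have $c\ge1/C$ because $x$ has multiplicity at most $C$. Finally, \eqref{dlog} and Lemma \ref{pull}(2) give $\wt_x(\sigma)\ge mA_\sigma(E)/|E|$.
\end{proof}

\begin{proof}[Proof that \ref{vals}$_r$ implies \ref{gap}$_r$]
Suppose that there is a sequence of such data, indexed by $i$, with $\varepsilon_i\to0$. We pass to subsequences freely.

\emph{Step 1: a bounded family.} By Lemma \ref{birbdd}, the $Z_{0,i}$ are birational over $(\PP^1)^r$ to members of a bounded family, and the hypersurfaces $\psi(\Supp\Xi_i)$ are bounded. We may assume that these are the fibres over a sequence of points of an irreducible base, and that every infinite subsequence of the points is dense.

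By Lemma \ref{qfact}, the geometric generic fibre is dominated birationally by a normal projective $\Q$-factorial variety $Z$. Choose a finite separable morphism $\varpi\colon Z\to\PP^r$, and put $\Pi=\varpi^*\oo(1)$. Choose $c$ with $ch-\Pi$ effective. Let $U\subset Z$ be a framed open subset that is quasi-finite over $(\PP^1)^r$ and \'etale over $\PP^r$. We also require that $U$ avoid the preimage of $\psi(\Supp\Xi)$, a member of $|\Pi|$, and a member of $|ch-\Pi|$. Since $U$ is affine, its complement is a divisor $\bigcup_lD_l$.

Spread all this out over a generically finite cover of the base. For large $i$ we obtain normal fibres $Z_i\supset U_i$, where $U_i$ is also an open subset of $Z_{0,i}\setminus\Supp\Xi_i$. A fixed multiple of $K_{Z_i}$ and of each $D_l$ is Cartier, and their intersection numbers do not depend on $i$.

For a real vector $\bb$, put $\Theta_\bb=\sum(1-b_l)D_l$, and let $A_\bb(E)$ be the log discrepancy of $E$ for $(Z_i,\Theta_\bb)$. Thus
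\[
A_\bb(E)=A_{\mathbf 0}(E)+\sum_lb_l\ord_ED_l .
\]
There is $C_1$, independent of $i$, with $\ord_ED_l\le C_1|E|$ for all $E$. To see this, pass to a modification of the family, an isomorphism over $U$, on which all the coordinates $z_a$ are morphisms. There $\sum z_a^*(0+\infty)$ is supported on the whole complement of $U$.

Let $C$ be as in Corollary \ref{test}, and let $\cE_i$ be the set of divisors $E$ over $Z_i$ with $0<|E|\le C$. We record two facts. In both, $\Gamma\ge0$ is a $\Q$-Cartier $\Q$-divisor on $Z_i$.
\begin{enumerate}
\item[(a)] Define $\bb_0$ by $K_Z+\Theta_{\bb_0}=\varpi^*K_{\PP^r}$. Then $\ord_E\Gamma\le(\Gamma\cdot\Pi^{r-1})A_{\bb_0}(E)$ for all $E$.
\item[(b)] Suppose that $K_{Z_i}+\Theta_\bb\equiv\Gamma$. If $A_\bb(E)+\ord_E\Gamma\ge0$ for all $E\in\cE_i$, then the same holds for all $E$.
\end{enumerate}

For (a), a $\Q$-divisor of degree one on $\PP^r$ has multiplicity at most one everywhere. It is therefore $F$-pure, and hence lc \cite[Theorem 3.3]{HW02}. Now pull back by the separable map $\varpi$ and use $\Gamma\le\varpi^*\varpi_*\Gamma$.

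For (b), take a divisor $E_0$. If $|E_0|=0$, its centre meets $U_i$ and there is nothing to prove. Otherwise, since some ample divisor is supported in $\bigcup D_l$, there are rational $\bb'$ arbitrarily near $\bb$ with $K_{Z_i}+\Theta_{\bb'}-\Gamma$ ample. This divisor is $\Q$-linearly equivalent to some $\Gamma'\ge0$ that does not contain the centre of $E_0$. So there is a pluricanonical form $\sigma$, regular on $U_i$, with $A_\sigma=A_{\bb'}+\ord(\Gamma+\Gamma')$. Corollary \ref{test} gives
\[
\frac{A_{\bb'}(E_0)+\ord_{E_0}\Gamma}{|E_0|}\ \ge\ \inf_{E\in\cE_i}\frac{A_\sigma(E)}{|E|}\ \ge\ -C_1\|\bb'-\bb\|_1 .
\]
Let $\bb'$ tend to $\bb$.

\emph{Step 2: a numerically trivial limit.} Call a prime divisor of $W_i$ \emph{special} if it lies in $\Supp B_i$ or is not a divisor of $U_i$. There are finitely many. Choose $\sigma_i\in V_i$ that, as a section, vanishes along none of them. Write
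\[
\tfrac1{m_i}\dv_{Z_i}\sigma_i=\Gamma_i-\Theta_{\ba_i},
\]
where $\Gamma_i\ge0$ contains no $D_l$. Then $K_{Z_i}+\Theta_{\ba_i}\sim_\Q\Gamma_i$. Since $(W_i,B_i)$ is lc,
\begin{equation}\label{Asigma}
A_{\sigma_i}=A_{\ba_i}+\ord\Gamma_i\ \ge\ 0,
\end{equation}
and in particular $\ba_i\ge0$.

The divisor $ch-\Pi$ restricts to an effective divisor on each component of $\Gamma_i$, and $h$ is nef. Hence
\[
\gamma_i:=\Gamma_i\cdot\Pi^{r-1}\le c^{r-1}\,\Gamma_i\cdot h^{r-1}\le c^{r-1}\varepsilon_i\longrightarrow0 .
\]
Taking $\Pi$-degrees in $K_{Z_i}+\Theta_{\ba_i}\sim_\Q\Gamma_i$ shows that the $\ba_i$ are bounded. We may assume that $\ba_i\to\ba$.

Let $\mathcal P$ be the rational affine space of those $\bb$ for which
\[
(K_Z+\Theta_\bb)\cdot D'\cdot\Pi^{r-2}=0\quad\text{for }D'=\Pi,\ K_Z\text{ and all }D_l .
\]
For $r=1$ we ask only that the degree be zero. By the Hodge index theorem, $K_{Z_i}+\Theta_\bb\equiv0$ for all $\bb\in\mathcal P$ and all $i$. A fixed multiple of $\Pi$ plus or minus $D'$ is ample, so $\Gamma_i\cdot D'\cdot\Pi^{r-2}=O(\gamma_i)$. Hence $\ba\in\mathcal P$.

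\emph{Step 3: the values of $A_\ba$.} For $E\in\cE_i$, the affine function $\bb\mapsto A_\bb(E)$ has coefficients with bounded denominator, and its linear part is bounded. So there is $c_1>0$ such that $A_\ba(E)=0$ or $|A_\ba(E)|\ge c_1$, for all $i$ and all $E\in\cE_i$. If $A_\ba(E)<0$, then $A_{\bb_0}(E)$ is bounded above, and \eqref{Asigma} and (a) give
\[
0\le A_{\ba_i}(E)+\gamma_iA_{\bb_0}(E)\le-c_1+o(1).
\]
Hence $A_\ba\ge0$ on $\cE_i$ for large $i$.

Write $\ba$ as a convex combination, with positive weights, of finitely many nearby rational points $\ba^{\nu}$ of the smallest rational affine space containing $\ba$. These points lie in $\mathcal P$. On $\cE_i$, the function $A_{\ba^\nu}$ vanishes wherever $A_\ba$ does, and it is positive elsewhere. By (b), $A_{\ba^\nu}\ge0$ on all divisors. The values of the $A_{\ba^\nu}$ have a fixed denominator. Therefore the values of $A_\ba$ in $[0,2]$ lie in a finite set $\mathcal S$ independent of $i$.

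\emph{Step 4: the contradiction.} Choose $\ell\ge2$ so large that no $\alpha\in\mathcal S$ and $\alpha'\in\{0,1,\frac12,\frac13,\dots\}$ satisfy $(1-\frac1\ell)\alpha\le\alpha'<\alpha$. Consider
\[
\Phi=\ell A_{\sigma_i}-(\ell-1)A_\ba=A_{\ba+\ell(\ba_i-\ba)}+\ord(\ell\,\Gamma_i).
\]
Let $E\in\cE_i$, with $i$ large. If $A_\ba(E)=0$, the first expression shows that $\Phi(E)\ge0$. If $A_\ba(E)\ge c_1$, the second does. By (b), $\Phi\ge0$ on all divisors. That is, $(1-\frac1\ell)A_\ba\le A_{\sigma_i}$.

For a special divisor $E$ of $W_i$, we have $A_{\sigma_i}(E)=1-\operatorname{coeff}_EB_i$, which lies in $\{0,1,\frac12,\dots\}$. The choice of $\ell$ then gives
\[
A_\ba(E)\le1-\operatorname{coeff}_EB_i .
\]
For the other prime divisors of $W_i$, both sides equal $1$.

Let $p_1\colon\widetilde W\to W_i$ and $p_2\colon\widetilde W\to Z_i$ be a common normal model, and put $H=K_{W_i}+B_i$. We have shown that $\Psi=p_1^*H-p_2^*(K_{Z_i}+\Theta_\ba)$ satisfies $p_{1*}\Psi\le0$. Since $K_{Z_i}+\Theta_\ba\equiv0$, we get $H^r=p_{1*}\Psi\cdot H^{r-1}\le0$. This contradicts the ampleness of $H$.
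\end{proof}

\begin{proof}[Proof that \ref{flags}$_{r-1}$ and \ref{gap}$_r$ imply \ref{flags}$_r$]
Implied constants depend only on $d$. Let $(W,B)$ be the last pair of the flag, and put $\kappa=k(W)$.

\emph{Step 1: one function suffices.} Let $f_1$ be a function of least degree with $w(f_1)=0$ and nonconstant residue, and call this degree $\delta+1$. Append $f_1$ to $T$. By Lemma \ref{persist}, $w$ is a flag on the new model. By Lemma \ref{adj}(3), a zero of $\tilde f_1$ extends it to a flag of dimension $r-1$, which again satisfies the spanning hypothesis. Proposition \ref{flags}$_{r-1}$ gives $f_2,\dots,f_r$ of degree $O(|T|+\delta)$ such that $f_1,\dots,f_r$ are residually independent for $w$.

It remains to bound $\delta/|T|$. We may assume that $\delta\ge|T|$, so that $\deg f_l=O(\delta)$.

\emph{Step 2: counting.} Fix $0\ne b\in H^0(X,\delta M)$. Let $\Sigma\subset\Lambda_w$ be the set of classes of $w(a/b)$ for $0\ne a\in H^0(X,\delta M)$. Sections with distinct classes are linearly independent, so $\Sigma$ is finite. Choose one section for each class. We claim that these span.

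If $a$ and $a'$ have the same class, then $w(a/\lambda a')=0$ for some $\lambda\in L^*$. By the minimality of $\delta+1$, the residue of $a/\lambda a'$ is constant. So we can raise the value of any section by subtracting a multiple of a chosen one. The values lie in finitely many cosets of $w(L^*)$, and $L$ is complete, so this process stops or converges. This proves the claim, and hence
\[
|\Sigma|=h^0(X,\delta M)\ge\delta^{n'}/n'! .
\]

By hypothesis $\Sigma$ spans $\Lambda_w\otimes\Q$. Choose $\tau_1,\dots,\tau_j\in\Sigma$ whose determinant has maximal absolute value. Let $t_1,\dots,t_j$ be corresponding functions, of degree at most $\delta$, and let $\iota$ be the index of $\sum\Z\tau_i$ in $\Lambda_w$. Every element of $\Sigma$ has coordinates in $[-1,1]$ in the basis $(\tau_i)$. Therefore $|\Sigma|\le3^j\iota$, and $\delta^{n'}=O(\iota)$.

Let $g_1,\dots,g_r$ be residually independent for $w$. The fundamental inequality of valuation theory gives
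\[
\iota\cdot[\kappa:k(\tilde g_1,\dots,\tilde g_r)]\le[L(X):L(t_1,\dots,t_j,g_1,\dots,g_r)] .
\]
Together with \eqref{bezout}, this yields
\begin{equation}\label{resdeg}
[\kappa:k(\tilde g_1,\dots,\tilde g_r)]=O\Bigl(\prod_l\frac{\deg g_l}{\delta}\Bigr).
\end{equation}
Now let $G$ be a function with $w(G)=\sum b_i\tau_i$ in $\Lambda_w\otimes\Q$. If $b_i\ne0$, replacing $t_i$ by $G$ multiplies the index by $|b_i|$. The same inequality, with $g_l=f_l$, gives
\begin{equation}\label{valbound}
|b_i|=O(\deg G/\delta).
\end{equation}

\emph{Step 3: a bounded birational model.} Append the $t_i$ and the $f_l$ to $T$, obtaining a list $T^+$ with $|T^+|=O(\delta)$. Let $(W^+,B^+)$ be the last pair of the flag $w$ on $\cX_{T^+}$. By Lemma \ref{adj}(3), the divisors of $\tilde f_l$ and $\tilde f_l-1$ are supported in $\lfloor B^+\rfloor$. By Lemma \ref{three} there is a small modification $W'\to W^+$ on which $(\tilde f_1,\dots,\tilde f_r)$ is a morphism. Let $W'\to Z_0\to(\PP^1)^r$ be its Stein factorization, and let $\Xi$ be the image of $B^+$ on $Z_0$.

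By \eqref{resdeg}, $h^r=O(1)$. Let $g$ be a function with $w(g)=0$. The number $\dv_0(\tilde g)\cdot h^{r-1}$ is $(r-1)!$ times a sum of $r$ terms. Each term is the degree of $\tilde g$ on the generic fibre of a projection to $(\PP^1)^{r-1}$. So \eqref{resdeg} gives
\begin{equation}\label{zeros}
\dv_0(\tilde g)\cdot h^{r-1}=O(\deg g/\delta).
\end{equation}
Apply this to the quotient of two general sections of a very ample multiple $m\cH_{T^+}$. This quotient has degree $O(m\delta)$, so $(K_{Z_0}+\Xi)\cdot h^{r-1}=O(1)$.

\emph{Step 4: the original sections have few zeros.} Take $m$ with $m\cH_T$ very ample and $m\cH_{T^+}$ Cartier. Let $V$ be the image of $H^0(\cX_T,m\cH_T)$ in $H^0(W,m(K_W+B))$. Let $0\ne\sigma\in V$ be the restriction of $s=G\omega^m$. Then $\deg G=O(m|T|)$.

Write $w(G)=\sum b_i\tau_i$. Choose a sufficiently divisible $q$, and $\lambda\in L^*$, such that
\[
g=G^q\Big/\Bigl(\lambda\prod t_i^{qb_i}\Bigr)
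\]
has $w(g)=0$. By \eqref{valbound}, $\deg g=O(qm|T|)$.

The rational section $s^q/g=\lambda\prod t_i^{qb_i}\,\omega^{qm}$ of $qm\cH_{T^+}$ has its divisor supported in $\cD_{T^+}$. It has no zero or pole along the successive members of the flag, because the same is true of $s$ and of $g$. By Lemma \ref{adj}(3), the divisor of its restriction $\sigma^q/\tilde g$ is supported in $\lfloor B^+\rfloor$.

By Lemma \ref{persist}, $\sigma$ is a section of $m(K_{W^+}+B^+)$. Every prime divisor of $Z_0$ is a divisor of $W^+$. So outside $\Supp\Xi$, the divisor of $\sigma$ on $Z_0$ is effective and equals $\frac1q\dv\tilde g$. By \eqref{zeros}, its degree is $O(m|T|/\delta)$. Proposition \ref{gap}$_r$ now bounds $|T|/\delta$ from below.
\end{proof}

The induction is complete. From now on we use only Proposition \ref{vals}$_n$.

\medskip
\emph{Charts.} Let $U$ be a framed variety of dimension $n$ over $K$, and let $A$ be a domain whose fraction field $F$ contains $K$. A \emph{chart} over $A$ consists of:
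\begin{itemize}
\item polynomials $G,G_1\in A[T_0,\dots,T_n]$, which define the smooth $A$-scheme
\[
\cY=\Spec A[T,h^{-1}]/(G),\qquad h=G_1\,\partial G/\partial T_0 ;
\]
\item a morphism $\phi\colon\cY_F\to U$, given by writing each $z_i^{\pm1}$ as a polynomial over $F$ divided by a power of $h$.
\end{itemize}
The \emph{size} of the chart is the largest degree or exponent in these data and in the polynomial identities certifying that $\phi$ maps to $U$. We write $\eta=dT_1\wedge\dots\wedge dT_n$, which generates $\omega_{\cY/A}$.

\begin{lemma}\label{charts}
Given $U$ and $C$, there is $\ell$ with the following property. Let $\bar x$ be a valuation on $\ol K(U)$ extending $v$. Suppose that it has $n$ residually independent functions that are quotients of polynomials of degree at most $C$ in $z_1,\dots,z_n$. Then there is a chart over $O_{\ol K}$, of size at most $\ell$, such that $\phi$ identifies $\oo_{\bar x}$ with the local ring of $\cY$ at a generic point of its central fibre.
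\end{lemma}

\begin{proof}
Otherwise there are valuations $\bar x_i$, with functions $f_{i,1},\dots,f_{i,n}$, that have no such chart of size at most $i$. Take a nonprincipal ultrapower $K^*$ of the valued field $\ol K$. The $\bar x_i$ induce a valuation $x^*$ on $K^*(U)$. The $f_{i,l}$ have bounded degree, so they define functions $f_l^*\in K^*(U)$. These have algebraically independent residues over the residue field of $K^*$. Since $K^*$ is algebraically closed, $x^*$ has the same value group as $K^*$.

We use the following consequence of the generalized stability theorem \cite[Theorem 3.4]{KK05}, \cite{Kuh10}. Consider a function field over an algebraically closed valued field whose residue extension has full transcendence degree. Then it lies in the absolute inertia field of a rational subfield with its Gauss valuation.

Thus $\oo_{x^*}$ is a localization of a standard \'etale algebra over the Gauss valuation ring of some $K^*(T_1,\dots,T_n)$. Clearing denominators gives a chart $\cY^*$ over $O_{K^*}$ for which $\oo_{x^*}$ is a local ring of $\cY^*$. After shrinking it, the $f_l^*$ are regular on $\cY^*$.

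All this involves finitely many elements, identities and valuation inequalities. So for almost all $i$ we get a chart $\cY_i$ of one fixed size, and a morphism $\Spec\oo_{\bar x_i}\to\cY_i$ compatible with $\phi$. The $f_{i,l}$ are pulled back from regular functions on $\cY_i$. Hence the closed point maps to a generic point of the central fibre. The local ring there is a valuation ring with fraction field $\ol K(U)$, and it is dominated by $\oo_{\bar x_i}$. The two rings are therefore equal, which is a contradiction for large $i$.
\end{proof}

We also use the \emph{reduced fibre theorem} \cite{BLR95}, \cite[Tag 09IL]{Stacks}: a flat scheme of finite type over an excellent discrete valuation ring acquires a reduced central fibre after a finite base change, reduction and normalization.

\begin{proof}[Proof of Theorem \ref{finite}]
Fix a framed open subset $U\subset X\setminus\Supp\Delta$ over $K$.

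\emph{Step 1: reduction to bounded charts.} Let $y$ and $s\ne0$ be defined over a finite extension $L/K$. By Lemma \ref{basechange} and the reduced fibre theorem, we may enlarge $L$ and assume that $y$ has multiplicity one, without increasing $\wt_y(s)$.

Choose $\alpha\in L$ maximizing $y(z_1-\alpha)$. A scalar multiple of $z_1-\alpha$ then has value zero and transcendental residue. Adjoin $z_1-\alpha$ as a new coordinate and take it as $z_{i_0}$. This gives a framed open subset of $U_L$ whose size is bounded independently of $\alpha$. Apply Proposition \ref{vals}$_n$ with $v(\lambda_i)=v(\mu_i)=y(z_i)$, and extend the resulting valuation $x$ to a valuation $\bar x$ on $\ol K(X)$.

Lemma \ref{charts} gives a chart for $\bar x$ of size at most $\ell$, where $\ell$ depends only on $U$. The chart is defined over a finite extension of $L$, so Lemma \ref{basechange} gives $\bar x(\phi^*s/\eta^m)\le\wt_x(s)$. Let $Q\in\cY(O_{\ol K})$ lift a general closed point of the component of $\bar x$. Then $\phi$ is \'etale at $Q$, and
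\begin{equation}\label{point}
v\bigl((\phi^*s/\eta^m)(Q)\bigr)\le\wt_y(s).
\end{equation}

\emph{Step 2: the parameter space.} Consider charts of size at most $\ell$, together with their certifying identities and a point $Q$ at which $\phi$ is \'etale. They are parametrized by a locally closed $K$-subscheme $Z\subset\mathbb A^a\times\mathbb A^b$. We take as the first $a$ coordinates those that must lie in the ring $A$: the coefficients of $G$ and $G_1$, the coordinates of $Q$, and $h(Q)^{-1}$. For each $s$, the formula
\[
\rho(s)=(\phi^*s/\eta^m)(Q)
\]
defines a regular function on $Z_L$.

Let $\cZ$ be the normalization of the closure of $(Z_{L_0})_\red$ in $\mathbb A^a\times\PP^b$ over $O_{L_0}$. Choose $L_0$ so that the generic fibre of $\cZ$ is geometrically normal with geometrically irreducible components, and its central fibre is reduced. The reduced fibre theorem allows this. Then $\cZ\otimes O_L$ is normal for every finite $L/L_0$. The pointed chart of Step 1 gives an $O_{\ol K}$-point of $\cZ$.

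Let $A$ be the local ring of a prime divisor $\Xi$ on $\cZ\otimes O_L$ or on $\cZ_{\ol K}$. The first $a$ coordinates lie in $A$, so we have a chart $\cY$ over $A$ with a section $Q$. Let $\nu$ be the valuation along the component of the closed fibre of $\cY$ that meets $Q$, normalized compatibly with $\ord_\Xi$. Since $\phi$ is \'etale at $Q$, it embeds the function field of $X$ in the field of $\nu$. The function $\phi^*s/\eta^m$ has no horizontal poles, so
\begin{equation}\label{ordxi}
\ord_\Xi\rho(s)\ge\nu(\phi^*s/\eta^m).
\end{equation}

\emph{Step 3: horizontal divisors.} Let $\Xi\subset\cZ_{\ol K}$. By Abhyankar's inequality, the restriction of $\nu$ to $\ol K(X)$ is trivial or is a multiple of $\ord_E$ for a divisor $E$ over $X_{\ol K}$. The pair is geometrically lc. So \eqref{dlog} lets us write $s=g(d\log f_1\wedge\dots\wedge d\log f_n)^m$ with $\nu(g)\ge0$. By Lemma \ref{pull}(1) and \eqref{ordxi}, $\rho(s)$ has no pole along $\Xi$.

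\emph{Step 4: vertical divisors.} Let $\Xi_1,\dots,\Xi_q$ be the components of $\cZ_k$, and normalize the associated valuations $\nu_a$ to extend $v$. Each $\nu_a$ is divisorial of multiplicity one. By Abhyankar's inequality, so is its restriction $x_a$ to $L_0(X)$. Over $L$, these valuations are replaced by their unique extensions.

Let $f_1,\dots,f_n$ lift a separating transcendence basis of the residue field of $x_a$. Then $s=g(d\log f_1\wedge\dots\wedge d\log f_n)^m$ with $x_a(g)=\wt_{x_a}(s)$. By Lemma \ref{pull}(1) and \eqref{ordxi}, the normalized order of $\rho(s)$ along $\Xi_a$ is at least $\wt_{x_a}(s)$.

Scale $s$ so that $\min_a\wt_{x_a}(s)=0$. Then $\rho(s)$ has no poles on the normal scheme $\cZ\otimes O_L$, so it takes integral values at all $O_{\ol K}$-points. By \eqref{point}, $\wt_y(s)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{finite} over $\widehat K$, obtaining $L_0$ and $x_1,\dots,x_q$. The field $L_0$ is contained in a separable extension of $\widehat K$ or, in equal characteristic, of some $\widehat K(\pi_K^{1/p^e})$. By Krasner's lemma there is therefore a finite normal extension $L/K$ all of whose completions contain a copy of $L_0$.

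Let $O$ be the localization of $R_L$ at a maximal ideal. Let $\cX$ be the log canonical model of $(X_L,\Delta_L)$ over $O$. As explained in Section 2, we may regard the $x_a$ as divisorial valuations of multiplicity one on $L(X)$, and the inequality of Theorem \ref{finite} still holds.

Suppose that a component $F$ of $\cX_k$, with valuation $y$, is not the centre of any $x_a$. Since $\cH$ is ample, some multiple $m\cH$ has a section $s$ that vanishes on all these centres but not on $F$. By \eqref{wtformula}, $\wt_{x_a}(s)>0$ for every $a$, whereas $\wt_y(s)=0$. This contradicts Theorem \ref{finite}.

So every component of $\cX_k$ is one of the $x_a$, and has multiplicity one. Since $\cX$ is normal, $\cX_k$ is reduced. The models at the maximal ideals of $R_L$ glue along the generic fibre to a stable log model.

Finally, let $L'/L$ be finite, and let $O'$ be a localization of $R_{L'}$ dominating $O$. The scheme $\cX\otimes O'$ has lc generic fibre and reduced central fibre, so it is normal, and $\cH$ commutes with this base change. The sections of a very ample multiple $m\cH$ on $\cX$ have nonnegative weight at each $x_a$. By Theorem \ref{finite}, they have nonnegative weight at every divisorial valuation of $L'(X)$. They generate $m\cH$, so \eqref{wtformula} shows that $\cX\otimes O'$ is a stable log model.
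\end{proof}

\begin{example}\label{example}
Let $K=k((\pi))$, $X=\PP^1_K$ and $\Delta=\{z^p=\pi\}+\{0\}+\{\infty\}$. This pair is lc and $K_X+\Delta$ is ample, but it has no stable log model over any finite extension $L$. If $\pi\in L^p$, then $\Delta_L$ has a coefficient $p$, so it is not lc. Otherwise $\Delta_L$ contains a point that is inseparable over $L$. Let $C$ be the normalization of its closure in a stable log model. By adjunction, $\cX_k$ restricts to a reduced divisor on $C$. Hence $C$ is \'etale over $R_L$, which is a contradiction.
\end{example}

\appendix

\section{Lemmas}

The first lemma collects standard facts about excellent pairs.

\begin{lemma}\label{adj}
Let $(Y,B)$ be an lc pair. Let $W$ be the normalization of a component of $\lfloor B\rfloor$, and write $K_W+B_W=(K_Y+B)|_W$.
\begin{enumerate}
\item At a point of codimension two, $\lfloor B\rfloor$ is regular or has a node. No other component of $B$ passes through such a node.
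\item The pair $(W,B_W)$ is lc. It has standard coefficients if $B$ does.
\item Let $\Gamma$ be a $\Q$-Cartier divisor supported in $\lfloor B\rfloor$, not containing the image of $W$. Then $\Gamma|_W$ is supported in $\lfloor B_W\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Theorem 2.31]{Kol13}. Part (2) follows from \cite[Lemma 4.8]{Kol13} and the computation of the different on surfaces \cite[Section 3.3]{Kol13}. For (3), each component of $\Gamma|_W$ lies over a node of $\lfloor B\rfloor$, where the different has coefficient one.
\end{proof}

\begin{lemma}\label{three}
Let $(Y,B)$ be lc, and let $t_1,\dots,t_q$ be rational functions such that the divisors of $t_i$ and $t_i-1$ are supported in $\lfloor B\rfloor$. Then there is a projective birational morphism $Y'\to Y$, with $Y'$ normal and with no exceptional divisors, such that every $t_i$ is a morphism on $Y'$.
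\end{lemma}

\begin{proof}
A small modification of an lc pair is lc, so it is enough to treat one function $t$. Let $Y'$ be the normalization of its graph. The fibres of $Y'\to Y$ have dimension at most one. So an exceptional divisor would map to a point $\xi$ of codimension two at which neither $t$ nor $1/t$ is regular.

Then $u=1/(t-1)$ is not regular at $\xi$ either. Otherwise $u$ or $1+u$ would be a unit, and $t=(1+u)/u$ or its inverse would be regular. Thus a pole of $t$, a zero of $t$ and a zero of $t-1$ all pass through $\xi$. These are three distinct components of $\lfloor B\rfloor$, contrary to Lemma \ref{adj}(1).
\end{proof}

\begin{lemma}\label{lowdim}
If \emph{(H)} holds in dimension $n$, then it holds in every smaller dimension.
\end{lemma}

\begin{proof}
Given $(Y,D)$ of dimension $n-1$, take the log canonical model of its product with $(\PP^1,0+1+\infty)$. Let $S$ be the normalization of the closure of $Y\times\{0\}$. By Lemma \ref{adj}(2), $S$ with its different is lc with ample log canonical divisor. By Lemma \ref{adj}(3), applied to the central fibre, every vertical divisor of $S$ has coefficient one. So $S$ is a log canonical model of $(Y,D)$.
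\end{proof}

\begin{lemma}\label{basechange}
Let $L$ be complete and $L'/L$ finite. Let $x$ be a divisorial valuation on $L(X)$, and let $x'$ be an extension to $L'(X)$. Then $\wt_{x'}(s)\le\wt_x(s)$ for every pluricanonical form $s$. If $x$ has multiplicity one, then $x'$ is unique, has multiplicity one, and equality holds.
\end{lemma}

\begin{proof}
Write $O_{L'}=O_L[T]/(P)$, where $P=T^d+\pi_Lu$ is an Eisenstein polynomial, and let $\pi_{L'}$ be the class of $T$. If $x$ has multiplicity one, then $P$ is Eisenstein over $\oo_x$, and the last assertion follows. In general, with $z$ and $\eta$ as in Definition \ref{weight}, we must show that $\wt_{x'}(\pi_L\eta/z)\le0$.

Let $S$ be the regular surface $\Spec\oo_x[T]_{(z,T)}$, and let $C\subset S$ be the curve $P=0$. Then $\oo_{x'}$ is a local ring of the normalization of $C$. Blow up nodes of the total transform of $\{zT=0\}$ until $\tau=T^d/\pi_L$ becomes a morphism. Call the result $S'$. Let $D'$ be the reduced total transform, and let $C'$ be the strict transform of $C$. The sheaf $\omega_{S'/O_L}(D')$ is generated by $\eta\wedge dT/(zT)$.

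At the centre $\xi\in C'$ of $x'$, the function $\tau$ is a unit, since $\tau=-u$ on $C'$. On each component of $D'$ through $\xi$, $\tau$ is nonconstant while $u$ is constant. Hence $P/\pi_L=\tau+u$ is a local equation of $C'$ at $\xi$. By adjunction, $\omega_{C'/O_{L'}}(D')$ is generated at $\xi$ by $\pi_L\eta/(z\pi_{L'})$.

The divisor $D'$ passes through $\xi$, and the dualizing sheaf of the normalization is contained in that of $C'$. So this generator has a pole as a section of $\omega_{\oo_{x'}/O_{L'}}$. This is the required inequality.
\end{proof}

\begin{lemma}\label{pull}
Let $f_1,\dots,f_r$ be nonzero rational functions, and put $\theta=d\log f_1\wedge\dots\wedge d\log f_r$.
\begin{enumerate}
\item On a smooth scheme over a discrete valuation ring $A$, the relative form $\theta$ is regular at the generic points of the closed fibre.
\item On an $r$-dimensional variety over a complete field $L$, we have $\wt_x(\theta)\ge0$ for every divisorial valuation $x$.
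\end{enumerate}
\end{lemma}

\begin{proof}
At such a generic point, each $f_i$ is a unit times a power of a uniformizer of $A$. This gives (1). Part (2) follows from (1) when $x$ has multiplicity one. The general case reduces to this by Lemma \ref{basechange} and the reduced fibre theorem.
\end{proof}

The next proof uses Keeler's regularity argument \cite{Kee08}.

\begin{lemma}\label{birbdd}
In the situation of Proposition \ref{gap}(1), the variety $Z_0$ is birational over $(\PP^1)^r$ to a subvariety of bounded degree in $(\PP^1)^{r+d}$. The degree of $\Supp\Xi$ is also bounded.
\end{lemma}

\begin{proof}
Let $\mathcal F=\psi_*\omega_{Z_0}$, and let $F$ be the Frobenius of $(\PP^1)^r$. For $e\gg0$, Serre vanishing shows that $(F^e_*\mathcal F)\otimes\oo(1,\dots,1)^{r+1}$ is $0$-regular, hence globally generated. The trace $F^e_*\mathcal F\to\mathcal F$ is generically surjective. So the sections of $K_{Z_0}+(r+1)h$ span the generic fibre of $\mathcal F$.

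In particular $K_{Z_0}+(r+1)h$ is effective, which bounds the degree of $\Xi$. The nonzero coefficients of $\Xi$ are at least $\frac12$, so its support has bounded degree too.

Moreover, $k(Z_0)$ is generated over $k((\PP^1)^r)$ by at most $d$ quotients of such sections. Their polar divisors have $h$-degree at most $(r+2)d$. Each of these functions therefore maps $Z_0$ onto a hypersurface of bounded multidegree in $(\PP^1)^{r+1}$. Their joint image is a component of the intersection of the preimages of these hypersurfaces, so it has bounded degree.
\end{proof}

\begin{lemma}\label{qfact}
Every projective variety $Z_1$ over an algebraically closed field of characteristic $p$ admits a birational morphism from a normal projective $\Q$-factorial variety.
\end{lemma}

\begin{proof}
By \cite[Theorem 7.3]{dJ96}, there is a smooth projective alteration $Y\to Z_1$, with a finite group $G$ acting over $Z_1$, such that $k(Y/G)$ is purely inseparable over $k(Z_1)$. A Frobenius twist of $Y/G$ has its function field inside $k(Z_1)$. Let $Z$ be the normalization of this twist in $k(Z_1)$. Then $Y/G\to Z$ is a finite universal homeomorphism. So $Z$ is $\Q$-factorial, being a normal finite image of $Y$, and the birational map $Z\dashrightarrow Z_1$ is a morphism.
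\end{proof}

\end{document}
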